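\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}
\renewcommand\H{\mathbb{H}}
\newcommand\Oc{\mathcal{O}}
\newcommand\A{\mathcal{A}}
\newcommand\Jc{\mathcal{J}}
\newcommand\Tc{\mathcal{T}}
\newcommand\eps{\varepsilon}
\newcommand\Sp{{\rm Sp}}
\newcommand\SU{{\rm SU}}
\newcommand\SO{{\rm SO}}
\newcommand\U{{\rm U}}
\newcommand\ind{\operatorname{ind}}

\begin{document}
\title[Embedded totally complex submanifolds]{Maximal totally complex submanifolds\\ of $\H\P^n$: embeddedness and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
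\begin{abstract}
We show that every compact embedded maximal totally complex submanifold of $\H\P^n$ ($n\geq 2$) is parallel, and is therefore one of Tsukada's homogeneous examples. No symmetry or curvature assumption is made. For $n=1$ we show that the only closed embedded superminimal surfaces in $S^4$, orientable or not, are the great sphere and the Veronese surface. The proofs use Lagrangian Floer theory.
\end{abstract}
\maketitle

\section{Introduction}
The quaternionic projective space $\H\P^n$ carries a parallel rank $3$ bundle $Q$ of skew-symmetric endomorphisms of its tangent bundle. A submanifold is {\em totally complex} when each of its tangent spaces is preserved by one complex structure in $Q$ and is sent to the normal space by the anticommuting ones. It is {\em maximal}, or MTC, when its real dimension is $2n$. For $n\geq2$ the MTC submanifolds are minimal and locally K\"ahler, and they are exactly the twistor projections of the complex Legendrian submanifolds of $\C\P^{2n+1}$ (see \cite{Ta}, \cite{AM}).

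Tsukada \cite{Ts1} classified the MTC submanifolds with parallel second fundamental form; we recall his list in Theorem \ref{Tsu}. Bedulli, Gori and Podest\`a \cite{BGP} proved that every MTC orbit of a compact group of isometries belongs to this list (for homogeneous Legendrian varieties in other ambient spaces see \cite{Kw}). The same examples have been characterized by conditions on the induced metric (\cite{Ts2}), and their Legendrian lifts by projective conditions (\cite{Bu1}, \cite{Ye}). Compactness alone is far from sufficient. After the constructions of Bryant \cite{Br} and of Landsberg and Manivel \cite{LM}, Buczy\'nski \cite{Bu2} found infinitely many non-homogeneous compact Legendrian manifolds in every dimension, as well as K3 surfaces, Calabi--Yau manifolds and manifolds of general type. Each of them is immersed in $\H\P^n$ as an MTC submanifold.

Our first result says that self-intersections are unavoidable outside Tsukada's list.

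\begin{theorem}\label{main}
Every compact connected embedded MTC submanifold of $\H\P^n$, $n\geq 2$, is parallel. Hence it is congruent to one of the homogeneous submanifolds of Theorem \ref{Tsu}.
\end{theorem}

Orbits of compact groups are embedded, so this removes the homogeneity assumption from \cite[Theorem 1.1]{BGP}. The proof of parallelism uses no representation theory.

The link between embeddedness and rigidity is the number $\delta$ of secant lines of the Legendrian lift which pass through a general point of $\C\P^{2n+1}$. In section 3 we reduce the theorem to the inequality $\delta\leq 1$. The relevant algebra is due to Ye \cite{Ye}, who proved that a smooth Legendrian variety with $\delta=1$ is projectively equivalent to a homogeneous one; we give a short version which yields the metric conclusion. The inequality itself is the heart of the paper and is proved in section 4. Embeddedness allows us to join two copies of the cone over the lift into a smooth exact Lagrangian submanifold of $\H^{n+1}$. We then estimate one Floer homology group in two ways: its dimension is at most $1$ and at least $\delta$.

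When $n=1$ the twistor projections of Legendrian curves are the {\em superminimal} surfaces of $\H\P^1=S^4$. Every compact Riemann surface has a superminimal immersion in $S^4$ (\cite{Br}). Our second result, proved in section 5, is the following.

\begin{theorem}\label{surf}
A closed connected embedded superminimal surface in $S^4$ is a great sphere or is congruent to the Veronese surface.
\end{theorem}

The orientable case goes back to Friedrich \cite{Fr}, so the content of the theorem is the non-orientable case. It should be contrasted with the recent result of \cite{KKMS} that every closed non-orientable surface has a minimal embedding in $S^4$.

\noindent{\bf Notation.} Quaternions act on $V=\H^{n+1}$ on the left, and $g$ is the Euclidean product. The word ``complex'' refers to $\C=\R+\R i$. We also use the subfield $\C_j=\R+\R j$, and $\arg$ always denotes the argument in $\C_j$. We put $m=2n+2$. Floer complexes have coefficients in $\Z_2$.

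\section{Preliminaries}

\begin{definition}
A $2n$-dimensional submanifold $N$ of $\H\P^n$, $n\geq2$, is MTC if locally along $N$ there is a section $I$ of $Q$ with $I^2=-{\rm id}$ and $I(TN)=TN$, such that $J(TN)\perp TN$ whenever $J\in Q$ anticommutes with $I$.
\end{definition}

The twistor space of $\H\P^n=\P_\H(V)$ is $Z=\P_\C(V)$, with the natural projection $\pi$. The fiber $Z_p$ is identified with the sphere of complex structures in $Q_p$, and its antipodal map is $[x]\mapsto[jx]$.

\begin{theorem}[Tsukada \cite{Ts1}]\label{Tsu}
A parallel MTC submanifold of $\H\P^n$, $n\geq 2$, is locally congruent to the totally geodesic $\C\P^n$ or to $\pi(X)$, where $X\subset Z$ is the standard Legendrian embedding of one of the following spaces:
\begin{enumerate}
\item $\C\P^1\times\SO(n+1)/\SO(2)\times\SO(n-1)$, for any $n\geq 2$;
\item $\Sp(3)/\U(3)$, for $n=6$;
\item $\SU(6)/{\rm S}(\U(3)\times\U(3))$, for $n=9$;
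\item $\SO(12)/\U(6)$, for $n=15$;
\item ${\rm E}_7/{\rm E}_6\cdot T^1$, for $n=27$.
\end{enumerate}
\end{theorem}

Each $\pi(X)\cong X/\Z_2$ is a compact orbit (see \cite[Remarks 1 and 2]{BGP}). By analyticity, a compact connected embedded parallel MTC submanifold is globally congruent to one of these models.

On $V$ we consider the forms
\[
\omega(x,y)=g(jx,y),\qquad \Omega(x,y)=\omega(x,y)-i\,\omega(x,iy).
\]
The form $\Omega$ is complex symplectic, $\Omega(x,jx)=|x|^2$, and $\omega(ix,iy)=-\omega(x,y)$. A complex subspace $T$ is Lagrangian for $\Omega$ if and only if it is Lagrangian for $\omega$, that is, $jT=T^\perp$. The horizontal distribution $\mathcal H$ of $Z$ is the kernel of the $\Oc(2)$-valued contact form $\Omega(x,dx)$.

From now on $N$ is a compact connected embedded MTC submanifold. Its {\em complex lift}
\[
\widehat N=\{I\in Z_p:\ p\in N,\ I(T_pN)=T_pN\}
\]
is a compact horizontal complex submanifold of $Z$ and a double covering of $N$ (\cite{Ta}, \cite{Ts1}, \cite{AM}). For $n=1$ this property, for one of the two orientations of $S^4$, defines superminimal surfaces (\cite{Br}, \cite{Fr}). In this section and the next we allow $n=1$ with this meaning.

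Let $C\subset V\setminus\{0\}$ be the cone over $\widehat N$, and let $\Lambda$ be the set of its unit vectors. Then $C$ is a smooth algebraic complex Lagrangian submanifold and $jC=C$. Since $N$ is embedded, a twistor line meets $\widehat N$ in at most one antipodal pair. In particular
\begin{equation}\label{emb}
\text{if } x\in C,\ a\in\C_j \text{ and } ax\in C,\quad\text{then } a\in\R\cup\R j .
\end{equation}

We now recall the part of Floer theory that we need (see \cite{Fl}, \cite{Se1}, \cite{Se2}, and \cite{Jo} for the degree formula). We regard $(V,\omega)$ as $\C_j^m$, with the primitive $\lambda=\frac12\omega(z,dz)$ of $\omega$. The {\em phase} of an $\omega$-Lagrangian subspace is the argument, modulo $\pi$, of the $\C_j$-determinant of any of its real bases. The group $\Sp(n+1)$ is transitive on complex Lagrangian subspaces and acts with $\C_j$-determinant $1$. We can therefore normalize the determinant so that {\em every complex Lagrangian subspace has phase $0$}.

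We consider pairs $(K_0,K_1)$ of properly embedded $\omega$-Lagrangian submanifolds which are conical and disjoint outside a compact set. Each $K_r$ is assumed to carry a primitive $f_r$ of $\lambda|_{K_r}$ and a continuous real lift $\vartheta_r$ of the phase. At a transverse intersection point $p$ there are an orthonormal basis $e_1,\dots,e_m$ of $T_pK_0$ and angles $\alpha_k\in(0,\pi)$ such that the vectors $e^{\alpha_kj}e_k$ span $T_pK_1$. The degree and the action of $p$ are
\begin{equation}\label{deg}
\deg p=\frac1\pi\Big(\sum_k\alpha_k+\vartheta_0(p)-\vartheta_1(p)\Big),\qquad \A(p)=f_0(p)-f_1(p).
\end{equation}
If $K_1$ is the graph of $j\nabla u$ over $K_0$ for a small function $u$, with the nearby phase, then $\deg p$ is the Morse index of $u$ at $p$. More generally, a compact clean intersection can be perturbed by means of a Morse function on it. The resulting points are its critical points, and their degrees are the Morse indices plus the expression in \eqref{deg}, where only the nonzero angles are summed.

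Suppose that the pair is transverse, and let $CF_*(K_0,K_1)$ be the graded vector space with basis $K_0\cap K_1$. Let $\Jc=(\Jc_s)_{s\in[0,1]}$ be a regular family of $\omega$-tame almost complex structures, equal to $j$ outside a compact set; a generic family is regular. We use two standard facts.
\begin{itemize}
\item[(F1)] The count of rigid $\Jc$-holomorphic strips is a differential $\partial$ of degree $-1$. Its homology $HF_*(K_0,K_1)$ is independent of $\Jc$ and is invariant under compactly supported Hamiltonian isotopies of $K_0$.
\item[(F2)] The complexes given by two choices of $\Jc$ are related by a chain isomorphism $\Phi$ which is {\em triangular}: for every generator $p$, the chain $\Phi(p)-p$ is a sum of generators with the same degree as $p$ and strictly smaller action.
\end{itemize}
Here exactness excludes bubbling, and the maximum principle keeps the strips in a compact set (cf.\ \cite[Section 7]{AS}). The map in (F2) is the continuation map. It is triangular because the boundary conditions are fixed, so that the energy of a continuation strip is the difference of the actions of its ends.

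The next lemma is an instance of what is known as Fukaya's trick (\cite{Fu2}).

\begin{lemma}\label{transport}
Let $(K_0^t,K_1)$, $t\in[0,T]$, be a smooth family of transverse pairs, constant outside a compact set, and identify their generators by continuity. Let $\partial_0,\partial_T$ be the differentials given by any regular choices at $t=0,T$, and let $B\subset(0,T)$ be finite. Then there are $0=t_0<\dots<t_r=T$ outside $B$, and maps $\Phi_l$ triangular for the action at time $t_l$, such that $\Phi=\Phi_r\cdots\Phi_0$ satisfies $\partial_T\Phi=\Phi\,\partial_0$.
\end{lemma}
\begin{proof}
Fix $t$ and a regular $\Jc$ for $(K_0^t,K_1)$. By transversality, for $t'$ near $t$ there is a compactly supported diffeomorphism $\psi$, $C^1$-close to the identity, which maps this pair to $(K_0^{t'},K_1)$. Then $\psi_*\Jc$ is still tame, and its strips are the images of those of $\Jc$. Hence it is regular and gives the same differential.

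By compactness we can subdivide $[0,T]$ at points outside $B$ so that on each closed subinterval one differential is realized at all times. At each division point, including $0$ and $T$, we apply (F2).
\end{proof}

\section{Secant lines of the complex lift}

Let $X$ be a connected component of $\widehat N$, of degree $d$, and let $C_X$ be its cone. For general $v\in V$ the equation
\begin{equation}\label{sec}
x-y=v,\qquad x,y\in C_X,
\end{equation}
has finitely many solutions, and the involution $(x,y)\mapsto(-y,-x)$ acts freely on them. We denote their number by $2\delta$, so that $\delta$ is the number of secant lines of $X$ through $[v]$. The union $\Tc$ of the subspaces $T_xC_X$ is a closed algebraic cone of dimension at most $2n+1$. It contains $C_X$, and a general $v$ lies outside it.

Let $E$ be the bundle on $X$ with fibers $V/T_xC_X$, let $\zeta=c_1(\Oc(1))$, and put $\mu_k=\int_Xc_k(E)\zeta^{n-k}$. We have $\mu_0=d$, and $\mu_k\geq0$ because $E$ is globally generated. The pull-back to $X$ of the normal bundle of $N$ is $\nu=\mathcal H|_X/TX$.

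\begin{lemma}\label{chern}
We have $\displaystyle\int_Xc_n(\nu)=\sum_{k\equiv n\ ({\rm mod}\ 2)}\mu_k$ and $\displaystyle d^2=2\delta+\sum_{k=0}^n\mu_k$.
\end{lemma}
\begin{proof}
The normal bundle of $X$ in $Z$ is $E(1)$, whose total Chern class is $\sum_kc_k(E)(1+\zeta)^{n+1-k}$, and $E(1)/\nu\cong\Oc(2)$. The coefficient of $\zeta^r$ in $(1+\zeta)^{r+1}/(1+2\zeta)$ is $1$ for even $r$ and $0$ for odd $r$. This gives the first formula.

The projection from a general point is an immersion $X\to\C\P^{2n}$ with $\delta$ transverse double points. Its normal bundle $E(1)/\Oc(1)$ has Euler number $\sum_k\mu_k$. The second formula is then the double point formula (\cite[Theorem 9.3]{Ful}).
\end{proof}

For $n=1$ the following argument is Friedrich's.

\begin{proposition}\label{disc}
If $\widehat N$ is disconnected, then $N$ is a totally geodesic $\C\P^n$.
\end{proposition}
\begin{proof}
Here $\pi:X\to N$ is a diffeomorphism. As $N$ is embedded, its self-intersection number is $\pm\int_Xc_n(\nu)$. This number is $0$ if $n$ is odd, since then $H_{2n}(\H\P^n)=0$. If $n$ is even it is $\pm d^2$, because a generator of $H^4(\H\P^n)$ pulls back to $\pm\zeta^2$. In both cases Lemma \ref{chern} forces $\mu_1=0$. Now $\det E$ is the pull-back of the Pl\"ucker bundle by the Gauss map $[x]\mapsto T_xC_X$. Hence the Gauss map is constant and $X$ is a linear subspace.
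\end{proof}

If $\widehat N$ is connected, then $C_X=C$. The spaces $T_xC$ and $T_{jx}C=jT_xC$ are complementary, so the map $(x,y)\mapsto x-y$ from $C\times C$ to $V$ is dominant. Thus $C$ spans $V$ and $\delta\geq1$.

The quartic in the next proof, and an identity of the form \eqref{star}, also appear in \cite{Ye}.

\begin{proposition}\label{oadp}
If $\widehat N$ is connected and $\delta=1$, then for every $p\in N$ there is an isometry of $\H\P^n$ which preserves $N$, fixes $p$, and acts as $-{\rm id}$ on $T_pN$ and as ${\rm id}$ on $T_pN^\perp$. In particular $N$ is parallel and homogeneous.
\end{proposition}
\begin{proof}
Since $\delta=1$, the formula $q(x-y)=\Omega(x,y)^2$ defines a rational function $q$ on $V$, homogeneous of degree $4$. There is a constant $c$ such that $|\Omega(x,y)|\leq c|x-y|^2$ on $C\times C$. Indeed, it suffices to check this for $x\in\Lambda$ and $y$ near $x$. In that case $y-x$ lies in $T_xC$ up to $O(|x-y|^2)$, and $\Omega(x,T_xC)=0$. Therefore $q$ is locally bounded, hence a quartic polynomial, and
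\[
q(sx+ty)=s^2t^2\,\Omega(x,y)^2\qquad(x,y\in C,\ s,t\in\C).
\]
We also write $q$ for the associated symmetric $4$-linear form. Comparing coefficients we get $6q(x,x,y,y)=\Omega(x,y)^2$ and, as $C$ spans $V$, $q(x,x,x,\cdot)=0$. Differentiating the last identity gives $q(x,x,T_xC,\cdot)=0$.

Fix $x\in C$. The quadratic form $a\mapsto6q(x,x,a,a)-\Omega(x,a)^2$ vanishes on $C$ and has $T_xC$ in its kernel. With respect to this form, each $y\in C$ is thus orthogonal to $T_yC+T_xC$, which is $V$ for general $y$. So the form is zero, that is,
\begin{equation}\label{star}
6q(x,x,a,b)=\Omega(x,a)\Omega(x,b)\qquad(x\in C,\ a,b\in V).
\end{equation}
Differentiating in a direction $\xi\in T_xC$ we obtain
\begin{equation}\label{star2}
12q(x,\xi,a,b)=\Omega(x,a)\Omega(\xi,b)+\Omega(\xi,a)\Omega(x,b).
\end{equation}

Now take $x\in\Lambda$ over $p$, put $y=jx$, and let $W$ be the orthogonal complement of $\C x$ in $T_xC$. Then $\Omega(x,y)=1$ and
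\[
V=\C x\oplus W\oplus jW\oplus\C y,
\]
where $W\oplus jW$ is $\Omega$-orthogonal to $x$ and $y$. Consider the symmetric form
\[
S(a,b)=12q(x,y,a,b)-\Omega(a,x)\Omega(b,y)-\Omega(a,y)\Omega(b,x).
\]
By \eqref{star2}, applied at $x$ and at $y$,
\[
S(a,b)=\begin{cases}\ \ \Omega(a,b)+2\Omega(a,y)\Omega(x,b)& \text{if } a\in T_xC,\\ -\Omega(a,b)+2\Omega(a,x)\Omega(y,b)& \text{if } a\in T_yC.\end{cases}
\]
Hence $S(a,b)=\Omega(Da,b)$, where $D$ acts on the four summands as $3,1,-1,-3$.

By \eqref{star} we have $S(u,u)=0$ for all $u\in C$. It follows that $\Omega(Du,T_uC)=0$, so $Du\in T_uC$. Therefore $C$ is preserved by $\exp(i\pi D/2)$, which acts on the summands as $-i,i,-i,i$. This map is unitary and commutes with $j$, so it belongs to $\Sp(n+1)$. On $\mathcal H_{[x]}={\rm Hom}(\C x,W)\oplus{\rm Hom}(\C x,jW)$ it acts as $(-1,1)$, and so it is the required isometry.

These isometries force the covariant derivative of the second fundamental form to vanish. They restrict to the geodesic symmetries of $N$, and hence generate a transitive group.
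\end{proof}

\section{Embedded MTC submanifolds of $\H\P^n$: proof of Theorem \ref{main}}

In this section $n\geq2$. By Propositions \ref{disc} and \ref{oadp} we may assume that $\widehat N$, and hence $\Lambda$, is connected, and we have to prove that $\delta\leq1$. We proceed in four steps. Throughout, $\eps>0$ is a sufficiently small number and
\[
\eta=\eps^2,\qquad\theta=2\arctan(\eps/2).
\]

\subsection{Step 1: a smooth Lagrangian submanifold}
We use the familiar construction of a Lagrangian submanifold from a plane curve and a Legendrian link (see e.g.\ \cite{Ha}). Take the boundary of the sector $\{\eta\leq\arg a\leq\frac\pi2-\eta\}$ in $\C_j$, and round off its corner inside the disc of radius $\eps^2$. We do this so as to obtain a smooth convex curve $\gamma$ in the open first quadrant, invariant under the reflection $a\mapsto j\bar a$.

Orient $\gamma$ so that $\arg a$ decreases; the decrease is strict off the two rays. The argument $\kappa(a)$ of the tangent vector at $a$ is then nondecreasing, from $-\frac\pi2-\eta$ to $\eta$. The modulus $|a|$ is strictly monotone on each half of $\gamma$. Put
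\[
L=\{a\xi:\ a\in\gamma,\ \xi\in\Lambda\}.
\]
By \eqref{emb} this is a properly embedded copy of $\gamma\times\Lambda$. On it $\lambda=\frac12|a|^2d(\arg a)$, so $L$ is exact Lagrangian, with a primitive $f=O(\eps^4)$. A lift of its phase is
\begin{equation}\label{phase}
\vartheta(a\xi)=\kappa(a)+(m-1)\arg a .
\end{equation}
Since $jC=C$, outside the ball of radius $\eps^2$ the manifold $L$ coincides with the union of the two disjoint {\em sheets} $\Sigma_\pm=e^{\pm\eta j}C$. There $f$ is constant on each sheet, and
\begin{equation}\label{sheets}
\vartheta=m\eta\ \text{ on }\Sigma_+,\qquad\vartheta=n\pi-m\eta\ \text{ on }\Sigma_- .
\end{equation}
From $ia=\bar ai$ and $i\Lambda=j\Lambda=\Lambda$ we get $iL=L$ and $i\Sigma_\pm=\Sigma_\mp$. Moreover $f(ix)+f(x)$ is constant, because $i^*\lambda=-\lambda$.

We give $e^{\theta j}L$ the phase obtained from \eqref{phase} by adding $m\theta$.

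\begin{lemma}\label{upper}
The set $e^{\theta j}L\cap L$ lies in the ball of radius $\eps^2$, and
\[
\dim HF_1(e^{\theta j}L,L)\leq1 .
\]
\end{lemma}
\begin{proof}
Suppose that $e^{\theta j}a\xi'=b\xi$ with $a,b\in\gamma$ and $\xi,\xi'\in\Lambda$. Then $|a|=|b|$, and by \eqref{emb} the number $\arg b-\arg a$ is either $\theta$ or $\theta-\frac\pi2$. In particular $b=j\bar a$. Since $2\eta<\theta<\frac\pi2-2\eta$, each of the two values occurs for exactly one pair $(a,b)$, which lies off the rays. So the intersection consists of two sets of the form $b\Lambda$.

Along each of them the two tangent spaces share the hyperplane $bT_\xi\Lambda$, and the difference of the phases is
\[
\Delta=\kappa(a)-\kappa(b)+(m-1)(\arg a-\arg b)+m\theta .
\]
In the first case $0\leq\kappa(a)-\kappa(b)\leq\frac\pi2+2\eta$, so
\[
\Delta=\kappa(a)-\kappa(b)+\theta\in(0,\pi).
\]
In the second case $-\frac\pi2-2\eta\leq\kappa(a)-\kappa(b)\leq0$, so
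\[
\Delta=\kappa(a)-\kappa(b)+\theta+n\pi+\tfrac\pi2\in(n\pi,(n+1)\pi).
\]
As $\Delta\notin\pi\Z$, the intersection is clean, with a single nonzero angle $\alpha$. The integer $(\alpha+\Delta)/\pi$ equals $1$ in the first case and $n+1$ in the second. We perturb by a Morse function on the connected manifold $\Lambda$ with only one local minimum, and obtain a complex with exactly one generator of degree $1$.
\end{proof}

\subsection{Step 2: a family of deformations}
We choose $v\in V\setminus\Tc$ with the following properties.
\begin{itemize}
\item[(a)] Equation \eqref{sec} has exactly $2\delta$ solutions $(x_k,y_k)$, and $T_{x_k}C\cap T_{y_k}C=0$ for all $k$.
\item[(b)] The numbers $\omega(x_k,y_k)$ are distinct.
\item[(c)] The function $h(z)=\omega(v,z)-\frac12|z|^2$ restricts to a Morse function on $C$.
\end{itemize}
Almost every $v$ has these properties. This is clear for (a). For (b), note that $\omega(x_k,y_k)$ is locally an analytic function of $v$. Since $C$ is a Lagrangian cone, its differential is $\omega(\cdot,x_k+y_k)$, and these differentials are distinct. For (c), note that $-2h$ is the squared distance from $jv$ up to a constant (\cite[Theorem 6.6]{Mi1}).

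We number the solutions so that $\omega(x_k,y_k)$ increases with $k$. The involution $(x,y)\mapsto(-y,-x)$ changes the sign of $\omega(x,y)$, so
\begin{equation}\label{inv}
(x_{k^*},y_{k^*})=(-y_k,-x_k),\qquad k^*=2\delta+1-k .
\end{equation}

\begin{lemma}\label{morse}
There is a smooth function $F$ on $V$, equal to $h$ near $0$ and to $-\frac12|z|^2$ outside a compact set, such that $F|_C$ has finitely many critical points, all nondegenerate and of index at least $n+2$. Moreover $F$ can be chosen to take one and the same value $F_0$ at all the critical points of index $n+2$.
\end{lemma}
\begin{proof}
We have $\nabla h=jv-z$, so $w\in C$ is critical for $h|_C$ exactly when $v+jw\in T_wC$. At such a point $h(w)=\frac12|w|^2>0$ and $|w|\leq|v|$. The critical points cannot accumulate at $0$, because $v\notin\Tc$. Hence there are finitely many.

The Hessian at $w$ is $-|\xi|^2+g({\rm II}(\xi,\xi),\nabla h)$, where the second fundamental form ${\rm II}$ of $C$ is complex bilinear and ${\rm II}(w,\cdot)=0$. The second term is the real part of a complex quadratic form on $T_wC\cong\C^{n+1}$ with $\C w$ in its kernel. It is therefore nonpositive on a real subspace of dimension $n+2$, and so $\ind w\geq n+2$.

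For small $c>0$ the set $C\cap\{h\geq c\}$ is a compact manifold with boundary which contains all the critical points in its interior. By the rearrangement theorem (\cite[Section 4]{Mi2}) we can modify $h|_C$ in this interior, keeping the critical points and their indices, so that critical points of equal index have equal values. We extend the modification to $V$ with compact support away from $0$. Finally we cut off the term $\omega(v,z)$ between the radii $R$ and $2R$. For large $R$ the radial derivative remains negative there, so no critical point is created.
\end{proof}

The vector $v$ and the function $F$ do not depend on $\eps$.

A function $G$ on $V$ with uniformly small Hessian defines a diffeomorphism $\varphi_G$ by the rule
\begin{equation}\label{gen}
x=\varphi_G(y)\iff j(x-y)=\nabla G(z),\qquad z=\tfrac12(x+y).
\end{equation}
On its graph we have
\[
\tfrac12\omega(x,dx)-\tfrac12\omega(y,dy)=\omega(x-y,dz)-\tfrac12d\big(\omega(x,y)\big)=d\big(G(z)-\tfrac12\omega(x,y)\big).
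\]
Thus $\varphi_G$ is symplectic. We identify the points of $\varphi_G(L)\cap L$ with the solutions $(x,y)\in L\times L$ of \eqref{gen}. With the induced primitive on $\varphi_G(L)$, their actions are
\begin{equation}\label{action}
\A(x,y)=G(z)-\tfrac12\omega(x,y)+f(y)-f(x).
\end{equation}
The phase of $\varphi_G(L)$ is lifted by continuity from $G=0$.

For $t\in[0,\frac\pi2]$ we put
\[
F^t(z)=F(e^{-it}z),\qquad G^t=\eps F^t,\qquad L_t=\varphi_{G^t}(L).
\]
The function $-\frac\eps2|z|^2$ generates the rotation $e^{\theta j}$. Interpolating linearly between it and $G^t$, we see that $L_t$ is obtained from $e^{\theta j}L$ by a compactly supported Hamiltonian isotopy. By Lemma \ref{upper},
\begin{equation}\label{HF}
\dim HF_1(L_t,L)\leq1 .
\end{equation}

\subsection{Step 3: the generators}
For $x,y$ on the sheets of $L$, put $\sigma=-n$ if $(x,y)\in\Sigma_-\times\Sigma_+$, put $\sigma=n$ if $(x,y)\in\Sigma_+\times\Sigma_-$, and put $\sigma=0$ otherwise.

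\begin{lemma}\label{gens}
For small $\eps$ and all $t\in[0,\frac\pi2]$, the manifolds $L_t$ and $L$ are transverse. Their intersection consists of the following points, for each of the four choices of sheets containing $x$ and $y$.
\begin{enumerate}
\item For every $k$, one point $(x,y)=\eps e^{-it}(x_k,y_k)+O(\eps^2)$, of degree $n+1+\sigma$. As $\eps\to0$, its action divided by $\eps^2$ tends to $\frac12{\rm Re}\big(e^{-2it}\Omega(x_k,y_k)\big)$ in $C^1([0,\frac\pi2])$.
\item For every critical point $w$ of $F|_C$, one point $(x,y)=e^{it}(w,w)+O(\eps)$, of degree $\ind w+\sigma$ and action $\eps F(w)+O(\eps^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\em Localization.} By Lemma \ref{upper} all the solutions lie in a bounded set independent of $\eps$ and $t$. In this set every point of $L$ is within $O(\eps^2)$ of $C\cup\{0\}$. Choosing such nearby points $\tilde x,\tilde y$ for $x,y$, we get
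\begin{equation}\label{loc}
(\tilde x-\tilde y)/\eps=-j\nabla F^t(z)+O(\eps).
\end{equation}
Take a sequence of solutions with $\eps\to0$. After passing to a subsequence, the parameters converge to some $t$, and $x,y$ converge to a common point $u$.

If $u\neq0$, the limit of the left-hand side of \eqref{loc} is tangent to $C$ at $u$. Then $\nabla F^t(u)\in jT_uC=(T_uC)^\perp$, so $u=e^{it}w$ for a critical point $w$ of $F|_C$.

If $u=0$, the right-hand side tends to $e^{-it}v$. Suppose that $|\tilde x|/\eps\to\infty$ along a subsequence. Then we may assume that $\tilde x/|\tilde x|$ and $\tilde y/|\tilde x|$ converge to the same $\xi\in\Lambda$, and we obtain $e^{-it}v\in T_\xi C$. This contradicts $v\notin\Tc$. So $(x,y)/\eps$ is bounded. As $v\notin C\cup\{0\}$, its limit points are among the pairs $e^{-it}(x_k,y_k)$.

{\em Existence, uniqueness and transversality.} Fix the sheets, and write $x=e^{\pm\eta j}\tilde x$ and $y=e^{\pm\eta j}\tilde y$ with $\tilde x,\tilde y\in C$, the two signs being independent. In case (1) we use the unknowns $(x',y')=(\tilde x,\tilde y)/\eps\in C\times C$. Equation \eqref{gen}, divided by $\eps$, extends smoothly to $\eps=0$, where it reads $x'-y'=e^{-it}v$. Its solutions are nondegenerate by (a).

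In case (2) we use the unknowns $(\tilde y,\xi)\in TC$, where $\tilde x=\exp_{\tilde y}(\eps\xi)$. The divided equation again extends smoothly to $\eps=0$, where it reads $j\xi=\nabla F^t(\tilde y)$. Its normal component determines $\xi$. Its tangential component says that $\tilde y$ is a critical point of the Morse function $F^t|_C$. So these solutions are also nondegenerate.

In both cases the implicit function theorem gives a unique nearby solution, smooth in $(\eps,t)$. It is nondegenerate, which means that the intersection is transverse.

{\em Actions.} In case (1) the term $f(y)-f(x)$ is $O(\eps^4)$ and does not depend on $t$. The rest of \eqref{action}, divided by $\eps^2$, is smooth in $(\eps,t)$. At $\eps=0$ it equals
\[
\omega\big(x'-y',\tfrac12(x'+y')\big)-\tfrac12\omega(x',y')=\tfrac12\omega(x',y')=\tfrac12{\rm Re}\big(e^{-2it}\Omega(x_k,y_k)\big).
\]
In case (2) we have $\omega(x,y)=\eps\,g(\nabla F^t(z),y)=O(\eps^2)$, because $\nabla F(w)\perp w$. This gives the stated value.

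{\em Degrees.} By \eqref{sheets}, the choice of sheets adds $\sigma$ to the degree computed with phases close to $0$. In case (1) the two tangent spaces converge to a transverse pair of complex Lagrangian subspaces. Such pairs form a connected set on which the phases vanish, so they all have the same degree (cf.\ \cite{SV}). For the pair $(T,jT)$ all the $m$ angles are $\frac\pi2$, and so this degree is $n+1$.

In case (2) we have $\varphi_{G^t}={\rm id}-\eps j\nabla F^t+O(\eps^2)$. Hence, in a Weinstein neighborhood of $C$ near $e^{it}w$, the manifolds $L$ and $L_t$ are the graphs of the differentials of two small functions whose difference is $\eps F^t|_C+O(\eps^2)$ in $C^2$. The degree is the Morse index of this difference, namely $\ind w$.
\end{proof}

We denote by $p_k(t)$ and $r_w(t)$ the points of types (1) and (2) which lie in $\Sigma_-\times\Sigma_+$. Since $n\geq2$, Lemmas \ref{morse} and \ref{gens} give
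\begin{equation}\label{low}
CF_0=0,\qquad CF_1=\langle p_1,\dots,p_{2\delta}\rangle,\qquad CF_2=\langle r_w:\ \ind w=n+2\rangle .
\end{equation}
For $k<l$ the function ${\rm Re}\big(e^{-2it}(\Omega(x_l,y_l)-\Omega(x_k,y_k))\big)$ is positive at $t=0$, is negative at $t=\frac\pi2$, and has one simple zero in between. Hence, for small $\eps$:
\begin{equation}\label{cross}
\begin{gathered}
\text{if $k<l$, then $\A(p_l(t))-\A(p_k(t))$ has exactly one zero in $[0,\tfrac\pi2]$;}\\
\text{it is an interior point, where the sign changes from $+$ to $-$.}
\end{gathered}
\end{equation}

\subsection{Step 4: a quarter turn}
We have $G^{\pi/2}(iz)=G^0(z)$ and $ij=-ji$. Therefore $(x,y)$ solves \eqref{gen} for $G^0$ if and only if $(iy,ix)$ solves it for $G^{\pi/2}$. The map $(x,y)\mapsto(iy,ix)$ preserves $L\times L$, the set $\Sigma_-\times\Sigma_+$ and the action \eqref{action}. By \eqref{inv} we have $(iy_k,ix_k)=e^{-i\pi/2}(x_{k^*},y_{k^*})$. So by Lemma \ref{gens} this map sends
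\begin{equation}\label{perm}
p_k(0)\mapsto p_{k^*}(\tfrac\pi2),\qquad r_w(0)\mapsto r_w(\tfrac\pi2).
\end{equation}

We now make the actions of the generators of degree $2$ exactly equal. For each $w$ of index $n+2$ fix a bump function $\beta_w$, independent of $\eps$, which is $1$ near $w$ and vanishes near $0$ and near the other critical points of $F|_C$. Put $c_w(t)=\eps F_0-\A(r_w(t))$. Then $c_w=O(\eps^2)$ by Lemma \ref{gens}, and $c_w(0)=c_w(\frac\pi2)$ by \eqref{perm}. We replace $G^t$ by
\[
G^t(z)+\sum_wc_w(t)\,\beta_w(e^{-it}z)
\]
and keep the same notation.

The relation $G^{\pi/2}(iz)=G^0(z)$ and the bound \eqref{HF} remain true, and so does \eqref{loc}. By the localization argument, for small $\eps$ every solution has its midpoint $z$ in a region where the added term is locally constant. So the intersection points, their transversality and their degrees are unchanged, as are the actions of the $p_k$. Thus \eqref{low}, \eqref{cross} and \eqref{perm} still hold, and now {\em all the generators of $CF_2$ have action $\eps F_0$ for every $t$}. We fix such an $\eps$.

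The map $\tau(x)=\varphi_{G^{\pi/2}}(ix)$ is antisymplectic and satisfies $\tau(\varphi_{G^0}(y))=iy$. Hence it sends $L_0$ to $L$ and $L$ to $L_{\pi/2}$, and it acts on the generators by \eqref{perm}. Outside a compact set it is $e^{\theta j}i$, which anticommutes with $j$. Choose a regular $\Jc$ for $(L_0,L)$, and use $\Jc'_s=-\tau_*\Jc_{1-s}$ for $(L_{\pi/2},L)$. Then $u(\cdot,s)\mapsto\tau\circ u(\cdot,1-s)$ is a bijection between the strips of the two pairs. So $\Jc'$ is regular, and the two differentials satisfy
\[
\partial_{\pi/2}=P\,\partial_0\quad\text{on }CF_2,\qquad\text{where }P(p_k)=p_{k^*}.
\]

On the other hand, we apply Lemma \ref{transport}, taking for $B$ the set of the zeros in \eqref{cross}. Each $\Phi_l$ is the identity on $CF_2$, since the generators of that degree have equal actions. Therefore $\partial_{\pi/2}=\Phi\,\partial_0$ on $CF_2$, and we conclude that
\begin{equation}\label{key}
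\Phi(b)=P(b)\qquad\text{for every } b\in\partial_0(CF_2).
\end{equation}

\begin{lemma}\label{half}
Every nonzero $b\in\partial_0(CF_2)$ involves some $p_k$ with $k>\delta$.
\end{lemma}
\begin{proof}
Put $b_{-1}=b$ and $b_l=\Phi_l(b_{l-1})$. Let $p_{k_l}$ be the generator occurring in $b_l$ which has the largest action at time $t_l$. It is unique because $t_l\notin B$. As $\Phi_l$ is triangular, it is also the generator of $b_{l-1}$ with the largest action at time $t_l$.

For $l\geq1$, both $p_{k_{l-1}}$ and $p_{k_l}$ occur in $b_{l-1}$. If we had $k_l>k_{l-1}$, then $\A(p_{k_l})-\A(p_{k_{l-1}})$ would be negative at $t_{l-1}$ and positive at $t_l$, against \eqref{cross}. Hence $k_r\leq k_0$.

At $t=0$ the action increases with the index, so $k_0$ is the largest index occurring in $b$. At $t=\frac\pi2$ the order is reversed, so $k_r$ is the smallest index occurring in $b_r=\Phi(b)$. By \eqref{key} this index is $2\delta+1-k_0$. Thus $2\delta+1-k_0\leq k_0$, that is, $k_0>\delta$.
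\end{proof}

By \eqref{low} the generators $p_1,\dots,p_\delta$ are cycles, and by Lemma \ref{half} their classes are linearly independent. Together with \eqref{HF} this gives
\[
\delta\leq\dim HF_1(L_0,L)\leq1 .
\]
So $\delta=1$, and $N$ is parallel by Proposition \ref{oadp}. This proves Theorem \ref{main}.\qed

\begin{remark}{\rm
None of the hypotheses of compactness, embeddedness and maximality can be dropped. The immersions of \cite{Bu2} are compact and MTC, and small open pieces of them are embedded. Every compact complex submanifold of $\C\P^n\subset\H\P^n$ is embedded and totally complex.}
\end{remark}

\begin{remark}{\rm
Ejiri and Tsukada \cite{ET} associate with an MTC immersion a minimal Lagrangian immersion into $\C\P^{2n+1}$, formed by one great circle of the twistor line over each point. Two great circles of a sphere always meet. Hence this lift is injective only if the original immersion is, and by Theorem \ref{main} the compact embeddings obtained in this way come only from Tsukada's examples.}
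\end{remark}

\section{Superminimal surfaces}

For $n=1$ the description \eqref{low} of $CF_2$ fails, and we obtain $\delta=1$ in a different way. We use two known results.
\begin{itemize}
\item[(A)] (Fukaya \cite[Theorem 12.2]{Fu1} and Irie \cite{Ir}; see also \cite{La}.) Let $\Gamma$ be a closed, orientable, spin, aspherical embedded Lagrangian submanifold of a symplectic vector space. Then $\pi_1(\Gamma)$ contains an element of Maslov index $2$ whose centralizer has finite index.
\item[(B)] (Massey \cite{Ma}.) The normal Euler number of a smoothly embedded real projective plane in $S^4$ is $\pm2$.
\end{itemize}

\begin{lemma}\label{genus}
If $n=1$ and $\widehat N$ is connected, then $\widehat N$ has genus $0$.
\end{lemma}
\begin{proof}
By \eqref{emb} the set $\Gamma=\{e^{sj}\xi:\ s\in\R,\ \xi\in\Lambda\}$ is a closed embedded Lagrangian submanifold of $(V,\omega)$. It is the mapping torus of $j:\Lambda\to\Lambda$, with base $\R/\frac\pi2\Z$. As in \eqref{phase}, its phase is $\frac\pi2+4s$. So the Maslov index of a loop is twice its degree over the base, and in particular $\Gamma$ is orientable. The group $\{e^{sj}\}$ acts freely on $\Gamma$, and the quotient is an orientable $3$-manifold. Hence $\Gamma$ is parallelizable, and therefore spin.

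Suppose that $\widehat N$ has positive genus. Then the principal circle bundle $\Lambda\to\widehat N$ has aspherical total space, and $\Gamma$ is aspherical too. The class $c$ of the fiber is central in $\pi_1(\Lambda)$ and has infinite order. Since $je^{it}\xi=e^{-it}j\xi$, the monodromy sends $c$ to $c^{-1}$. So every element of Maslov index $2$ conjugates $c$ to $c^{-1}$. Its centralizer contains no nontrivial power of $c$, and thus has infinite index. This contradicts (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
The covering $\widehat N\to N$ is the orientation covering. If $N$ is orientable, it is a great sphere by Proposition \ref{disc}.

Otherwise $X=\widehat N$ is a rational curve by Lemma \ref{genus}, and $N$ is a real projective plane. By (B) and Lemma \ref{chern} we have $\mu_1=\deg\nu=4$. The contact structure identifies $\nu$ with $T^*X\otimes\Oc(2)$, so $2d-2=4$ and $d=3$. The second formula of Lemma \ref{chern} now gives $2\delta=9-3-4=2$.

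By Proposition \ref{oadp} the surface $N$ is homogeneous. Its double covering is therefore a minimal $2$-sphere of constant curvature in $S^4$ which is not totally geodesic. By Calabi's theorem \cite{Ca} it is congruent to the Veronese immersion.
\end{proof}

\end{document}
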